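# When Can Timescales Be Merged? The Complexity of Multi-Level Stochastic Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nested stochastic problems are classically solved with one loop, or one timescale, per level. Single-timescale methods now match the rate of SGD in the accuracy $\epsilon$, which suggests that the cost of nesting can be removed. We determine when this is so. We consider $N$ coupled levels, each strongly monotone once the faster levels are solved, in a system whose conditioning is bounded independently of $N$.

With exact operator values, nested loops are optimal up to an absolute constant per level. The complexity is the *product* of the costs of the levels, even for linear systems. With noisy values of a Lipschitz operator, the sample complexity is $2^{\Theta(N)}\sigma^2/\epsilon^2$, already in dimension $O(N^2)$. In contrast, if the Jacobian is Lipschitz and can be sampled, a single-loop, single-timescale method needs only $\mathrm{poly}(N)+O(\epsilon^{-2})$ samples. If either of these two conditions is dropped, every randomized algorithm has exponential cost.

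## 1 Introduction

We study systems of $N$ coupled equations
$$
\text{find } y=(y_1,\dots,y_N)\quad\text{such that}\quad F_i(y_1,\dots,y_N)=0,\qquad i=1,\dots,N, \tag{1}
$$
where $y_i$ and $F_i(y)$ lie in $\mathbb R^{d_i}$ and only noisy values $\widehat F$ of $F=(F_1,\dots,F_N)$ are available. The system is nested: equation $i$ becomes well behaved in $y_i$ only after the faster levels $i+1,\dots,N$ have been solved. The optimality conditions of bilevel problems have this form. So do the equations behind actor–critic methods and multi-player learning rules.

The classical method is
$$
y_i^{t+1}=y_i^t-\alpha_{i,t}\widehat F_i(y^t),\qquad \alpha_{1,t}\ll\dots\ll\alpha_{N,t}, \tag{2}
$$
or its counterpart with $N$ nested loops.

For bilevel optimization, Chen, Sun, Xiao and Yin (2022) removed the separation of stepsizes. Their method, STABLE, corrects the fast variable using sampled Jacobians of the lower-level equation, which are assumed Lipschitz. They proposed carrying this approach over to general two-timescale stochastic approximation.

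Later work reached the same order in $\epsilon$ with no correction, and for two levels with no Lipschitz Jacobian. Both ingredients therefore appeared dispensable. However, these analyses allow a constant ratio between the stepsizes of consecutive levels, and a constant ratio per level is an exponential spread over $N$ levels. They do not decide whether a nested problem can be solved without multiplying the costs of its levels. Table 1 summarizes our answer.

**Table 1.** Oracle complexity of (1) when the conditioning of the system is bounded by a large absolute constant. The top-left entry is for the noise-dominated regime.

| | **values of $F$** | **values and Jacobians** |
|---|---|---|
| **Lipschitz $F$** | $2^{\Theta(N)}\sigma^2/\epsilon^2$ (Theorems 2, 4) | at least $2^{\Omega(N)}$ (Theorem 4) |
| **Lipschitz $\nabla F$** | at least $2^{\Omega(N)}$ (Theorem 3) | $\mathrm{poly}(N)+O(\epsilon^{-2})$ (Theorem 1) |

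### 1.1 Prior art

**Multi-timescale stochastic approximation.** Convergence of (2) was proved for two levels by Borkar (1997), and for $N$ levels by Leslie and Collins (2003) and Deb and Bhatnagar (2021). Kaledin et al. (2020) give sharp rates for two linear levels.

Chen, Sun and Yin (2021) showed that bilevel optimization attains the SGD rate without a correction term. Shen and Chen (2022) obtained the mean-square rate $O(1/t)$ for a cascade of auxiliary sequences with smooth solution maps. Zeng and Doan (2024) and Chandak (2025) obtained it for two levels without smoothness. Sarkar and Aggarwal (2026) and Lamouri et al. (2026) study the limits of particular two-level recursions. The survey of Chen and Maguluri (2026) describes the finite-time theory for general multiple timescales as incomplete.

**Lower bounds.** Lower bounds for bilevel optimization (Ji and Liang, 2023; Gu et al., 2026; Pan and Yang, 2026) concern two levels and gradient oracles. For unstructured linear systems, the advantage of multiplying by the transpose is classical (Nachtigal et al., 1992).

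Exponential query bounds are known for Brouwer fixed points (Hirsch et al., 1989; Rubinstein, 2016), and hardness results are known for a discrete nested contraction problem (Fearnley et al., 2020). Those instances are not designed to satisfy the monotonicity and conditioning assumptions below. To our knowledge, no lower bound growing exponentially with depth was known under these assumptions.

**Techniques we build on.** Our lower bounds use zero-chains and Bernoulli masking (Carmon et al., 2020; Arjevani et al., 2023), a rotation argument in the style of Chewi et al. (2023), and codes as in Rubinstein (2016). Erasing the work of a finished subproblem is the idea behind Bennett's (1989) reversible computation. Hubáček and Yogev (2017) used it for query lower bounds.

Our method combines SGD on a squared residual (Loizou et al., 2020) with the activation of one level at a time, a continuation idea also used by Daskalakis et al. (2023). Picallo et al. (2023) study Jacobian corrections for many levels in continuous time.

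### 1.2 Our contributions

**C1)** We determine the noiseless complexity of (1) up to an absolute constant per level, logarithms included. It is a product over the levels. On linear systems of condition number $O(\kappa)$, operator values require $\lfloor\kappa\rfloor^N$ calls, whereas $O(\kappa\log(1/\epsilon))$ calls suffice with transposed Jacobian products.

**C2)** For Lipschitz systems, we show that the exponential factor multiplies the statistical term $\sigma^2/\epsilon^2$. The hard systems have dimension $O(N^2)$, and each of their levels has condition number one.

**C3)** Under the two ingredients used by STABLE, we give a single-timescale method whose cost is polynomial in $N$. Its $\epsilon$-dependent term does not depend on $N$ at all.

**Trade-off and limitations.** The bases of the exponentials in our stochastic upper and lower bounds differ, and the polynomial in C3 is not optimized. The linear instances in C1 have exponential dimension. This is unavoidable, since $d+1$ values determine an affine map on $\mathbb R^d$. Our lower bounds use two-way coupling between levels and do not apply to feed-forward cascades.

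## 2 A Single-timescale Method for Multi-level Problems

### 2.1 Preliminaries

Norms are Euclidean for vectors and spectral for matrices. We write $y_{<i}=(y_1,\dots,y_{i-1})$, and define $y_{\ge i}$, $F_{>i}$ and so on in the same way. The letters $c,C$ denote positive absolute constants that may change from line to line.

Let $Y_i(y_{<i})$ be the solution of $F_{\ge i}(y_{<i},\cdot)=0$. The *reduced operator* of level $i$ is
$$
h_i(y_{\le i}):=F_i\big(y_{\le i},Y_{i+1}(y_{\le i})\big),\qquad h_N:=F_N .
$$

**Assumption 1 (nested monotonicity).** *For $i=N,\dots,1$ and every $y_{<i}$, the map $h_i(y_{<i},\cdot)$ is $1$-Lipschitz and $(1/\kappa_i)$-strongly monotone.*

By backward induction, each $Y_i$ exists and is unique. In particular, (1) has a unique solution $y^*$. The Lipschitz constant $1$ only fixes the scale of $F_i$. We put $\kappa:=\max_i\kappa_i$.

**Assumption 2 (conditioning).** *We have $\|y^*\|\le R$. For some $K\ge\max\{2,\kappa\}$, the map $F$ is $K$-Lipschitz and*
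$$
\|y_{\ge i}-Y_i(y_{<i})\|\le K\|F_{\ge i}(y)\|\qquad\text{for all } i \text{ and } y. \tag{3}
$$

This assumption excludes the obvious source of exponential cost, namely errors that are amplified from level to level. It therefore makes the lower bounds stronger. Applying (3) at $(a',Y_i(a))$ shows that every $Y_i$ is $K^2$-Lipschitz.

**Assumption 3 (stochastic values).** *A call at $y$ returns all blocks of a vector $\widehat F(y)$. Given the past, its mean is $F(y)$ and $\mathbb E\|\widehat F(y)-F(y)\|^2\le\sigma^2$.*

Let $\mathsf T$ be the least number of calls with which some randomized algorithm returns $\hat y$ satisfying $\mathbb P(\|\hat y-y^*\|\le\epsilon)\ge 3/4$. The guarantee must hold for all systems and oracles obeying Assumptions 1–3, in every dimension. The algorithm knows the parameters, may query anywhere, and has unlimited computation and memory.

Only our single-timescale method uses the next assumption.

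**Assumption 4 (smooth, sampled Jacobians).** *The Jacobian $\nabla F$ exists and is $H$-Lipschitz. A call at $(y,v)$ returns a conditionally unbiased estimate of $\nabla F(y)^\top v$ with variance at most $M^2\|v\|^2$.*

These assumptions do not make $\nabla F$ invertible everywhere. They do make it invertible wherever the faster levels are nearly solved.

**Proposition 1.** *Under Assumptions 1, 2 and 4, let $\delta:=1/(4K^6(1+H))$.*

*(a) If $\|F_{>i}(y)\|\le\delta$, then $\partial F_{\ge i}/\partial y_{\ge i}$ has smallest singular value at least $1/(4K^5)$ at $y$.*

*(b) If $\|F(y)\|\le\delta$, then $\nabla F(y)$ has smallest singular value at least $1/(2K)$.*

### 2.2 A single-timescale multi-level method

The method runs in consecutive phases. A phase works on a residual map $G$ and has parameters $(\lambda,\eta,q)$. It performs $T$ steps of
$$
v^t=\widehat G(y^t),\qquad y^{t+1}=y^t-\frac{2}{\lambda(t+t_0)}\,\widehat{\nabla G(y^t)^\top v^t}, \tag{4}
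$$
starting at $t=0$. With $\Lambda:=(K^2+1)(K^2+M^2)$ and $\nu:=4\Lambda\sigma^2/\lambda^2$, we take
$$
t_0=\max\Big\{\frac{2\Lambda}{\lambda^2},\frac{2\nu}{q\delta^2}\Big\},\qquad T=\Big\lceil \frac{t_0\delta}{\eta}+\frac{\nu}{q\eta^2}\Big\rceil . \tag{5}
$$

> **Algorithm 1.** Set $y=0$, $\beta=\delta/(8\sqrt N)$ and $\tau=\beta/(2K^3(1+R))$.
>
> 1. For $i=N,\dots,1$, keep $y_{<i}=0$ and run (4) on the variables $y_{\ge i}$, with
> $$G=(\tau F_i,F_{>i}),\qquad(\lambda,\eta,q)=\Big(\frac{\tau^2}{16K^{10}},\ \tau\beta,\ \frac1{32N}\Big).$$
> 2. Run (4) on all variables, with $G=F$ and $(\lambda,\eta,q)=\big(\frac1{4K^2},\frac\epsilon K,\frac1{32}\big)$. Return $y$.

No phase calls another. Each iteration uses one value sample and one Jacobian sample, and all active levels share one stepsize. No matrix is inverted.

### 2.3 Continuous-time ODE analysis

The noiseless limit of phase $i$ is $\dot y_{\ge i}=-\nabla G^\top G$. Let $V=\|G\|^2$. While $V\le\delta^2$, Proposition 1 gives
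$$
\dot V=-2\|\nabla G^\top G\|^2\le-2\lambda V .
$$
The weight $\tau$ makes $V$ small at the start, so the faster levels stay nearly solved throughout the phase.

Recursion (2) keeps the faster levels nearly solved by making each one faster than its predecessor. Here, level $i$ instead receives the term $(\partial F_{>i}/\partial y_i)^\top F_{>i}$, which holds it back when they lag. Only one level carries the weight $\tau$ at any time, so the small factors do not compound.

## 3 Complexity Analysis

We first state the guarantee for one phase. All proofs are in the appendix.

**Lemma 2 (one phase).** *Let $G$ be $K$-Lipschitz with an $H$-Lipschitz Jacobian, and with oracles as in Assumptions 3 and 4. Let $0<\lambda\le1$. Suppose that $\|\nabla G^\top G\|^2\ge\lambda\|G\|^2$ wherever $\|G\|\le\delta$, and that $\|G(y^0)\|^2\le q\delta^2$. Then (4)–(5) give $\mathbb P(\|G(y^T)\|>\eta)\le4q$.*

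### 3.1 Main results

**Theorem 1 (single timescale).** *Under Assumptions 1–4, Algorithm 1 returns $y$ with $\|y-y^*\|\le\epsilon$ with probability at least $3/4$. Its number of samples is at most*
$$
\mathrm{poly}(N,K,H,M,R,\sigma)+CK^8(K^2+M^2)\Big(\frac1\epsilon+\frac{\sigma^2}{\epsilon^2}\Big).
$$

Without Assumption 4, one can still use warm-started nested loops. Define
$$
Q:=\kappa_1\log\frac R\epsilon\ \prod_{i=2}^N(\kappa_i\log K).
$$

**Theorem 2 (nested loops).** *If $\epsilon\le R/K$, then $\mathsf T\le C^NQ+K^{CN}\sigma^2/\epsilon^2$.*

The product $Q$ cannot be avoided, even for linear systems.

**Theorem 3 (linear systems).** *Let all $\kappa_i\ge4$, and let $K\ge128\kappa$ and $\epsilon\le R/K$. Even for $\sigma=0$ and affine $F$ with a block-tridiagonal matrix,*
$$
\mathsf T>\Big\lfloor\frac{\kappa_1}2\log_{16}\frac R\epsilon\Big\rfloor\ \prod_{i=2}^N\Big\lfloor\kappa_i\log_{16}\frac K{8\kappa}\Big\rfloor\ \ge\ \prod_{i=1}^N\lfloor\kappa_i\rfloor .
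$$
*In particular, if $\sigma=0$ and $K\ge64\kappa^2$, then $c^NQ\le\mathsf T\le C^NQ$.*

For two levels this gives $\mathsf T=\Theta(\kappa_1\kappa_2\log K\log(R/\epsilon))$. The double loop is thus optimal, including the logarithmic length of its inner loop.

For $K=128\kappa$, the hard matrix has condition number $O(\kappa)$. Conjugate gradients on the normal equations then solves the system with $O(\kappa\log(R/\epsilon))$ products by the matrix and its transpose. Products by the Jacobian alone give no such gain, since for affine $F$ they are differences of values.

The last theorem shows that Jacobians do not suffice without smoothness. It also shows that the exponential factor reaches the statistical term.

**Theorem 4 (Lipschitz systems).** *There is an absolute constant $K_0$ such that, for all $N\ge3$, $K\ge K_0$, $\kappa_i\in[1,K]$ and $\epsilon\le R/4$,*
$$
\mathsf T\ge c\Big(2^{N/3}+2^{N/6}\,\frac{\sigma^2}{\epsilon^2}\Big).
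$$
*The hard systems have total dimension $O(N^2)$, and their reduced operators have the form $h_i=y_i-g_i(y_{<i})$. The bound $c\,2^{N/3}$ still holds if each call returns the exact value and all exact one-sided partial derivatives of $F$.*

When both Theorem 2 and Theorem 4 apply and $\sigma^2/\epsilon^2\ge\log(R/\epsilon)$, we obtain
$$
c\,2^{N/6}\,\frac{\sigma^2}{\epsilon^2}\ \le\ \mathsf T\ \le\ K^{CN}\,\frac{\sigma^2}{\epsilon^2}.
$$
The difficulty lies in finding the solution. By (3), a sufficiently accurate candidate can be certified from $O(1+K^2\sigma^2/\epsilon^2)$ samples, whatever $N$ is.

**Remark.** Theorem 4 also covers nonsmooth $N$-level optimization. Let level $i$ minimize $f_i=\frac12\|F_i\|^2$, subject to optimal responses of the faster levels. Its reduced objective is the quadratic $\frac12\|y_i-g_i(y_{<i})\|^2$, and the solution is $y^*$. Still, $c\,2^{N/3}$ evaluations of the $f_i$ and their partial derivatives are needed.

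## 4 Conclusions

In general multi-level stochastic approximation, the costs of the levels multiply, even when the whole system is well conditioned. No choice of stepsizes, momentum, averaging or randomization prevents this. Smoothness together with sampled Jacobians makes the cost polynomial in the depth, and neither suffices alone. The exact base of the exponential in the stochastic case, and the best polynomial in Theorem 1, remain open.

# Supplementary Material

## A Proof sketch

Both lower bounds hide the solution at the end of a chain that can be explored only one link per call. Each level contains short chains. Every link of such a chain is routed through a whole chain of the next level, so the lengths multiply.

A plain chain of this length would be badly conditioned. We prevent this in two ways. First, a finished link sends zero input to its subchain, so solutions do not grow with depth. Second, the error of a subchain either cancels exactly, as in (7), or is damped, as in (10), so errors do not grow either.

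## B Proof of Proposition 1

(a) For $i=N$, the claim follows from strong monotonicity. For $i<N$, let $\bar y=(y_{\le i},Y_{i+1}(y_{\le i}))$. Split $\partial F_{\ge i}/\partial y_{\ge i}$ at $\bar y$ into blocks $J_{11},J_{12},J_{21},J_{22}$, where index $1$ refers to level $i$ and index $2$ to the faster levels.

Differentiating (3) at $\bar y$ gives $\|J_{22}^{-1}\|\le K$. By the implicit function theorem, the Schur complement $J_{11}-J_{12}J_{22}^{-1}J_{21}$ equals $\partial h_i/\partial y_i$. Its inverse therefore has norm at most $\kappa_i\le K$. The block LDU factorization bounds the inverse of the whole matrix by $(1+K^2)^2K\le2K^5$.

Since $\|y-\bar y\|\le K\delta$, the smallest singular value at $y$ is at least $1/(2K^5)-HK\delta\ge1/(4K^5)$.

(b) In the same way, $\|\nabla F(y^*)^{-1}\|\le K$ and $\|y-y^*\|\le K\delta$. Finally, $1/K-HK\delta\ge1/(2K)$. ∎

## C Proof of Lemma 2

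For every step $s$,
$$
\|G(y+s)\|^2\le\|G(y)\|^2+2\langle\nabla G(y)^\top G(y),s\rangle+(K^2+H\|G(y)\|)\|s\|^2 .
$$
Let $V_t=\|G(y^t)\|^2$, $k=t+t_0\ge2$ and $\alpha=2/(\lambda k)$. The step in (4) has conditional mean $-\alpha\nabla G^\top G$ and second moment at most $\alpha^2(K^2+M^2)(V_t+\sigma^2)$. Also, $H\delta\le1$ and $\Lambda\alpha\le\lambda$. Hence, on $\{V_t\le\delta^2\}$,
$$
\mathbb E[V_{t+1}\mid\text{past}]\le(1-2\alpha\lambda)V_t+\Lambda\alpha^2(V_t+\sigma^2)\le\Big(1-\frac2k\Big)V_t+\frac\nu{k^2}.
$$

Let $\vartheta$ be the first $t$ with $V_t>\delta^2$. Stopping at $\vartheta$ and applying Markov's inequality gives
$$\mathbb P(\vartheta\le T)\le\frac{V_0+2\nu/t_0}{\delta^2}\le2q.$$

Next, $u_t:=\mathbb E[V_t\mathbf 1_{\vartheta>t}]$ satisfies $k(k-1)u_{t+1}\le(k-1)(k-2)u_t+\nu$. Summing and using (5),
$$u_T\le \frac{t_0^2V_0}{T^2}+\frac\nu T\le2q\eta^2.$$
A second application of Markov's inequality completes the proof. ∎

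## D Proof of Theorem 1

Suppose that phase $i$ starts with $y_{\le i}=0$ and $\|F_{>i}(y)\|\le\beta$. This holds for $i=N$. By (3),
$$\|Y_{i+1}(0)\|\le K\|F(0)\|\le K^2R,\qquad\text{so}\qquad\|y\|\le K^2R+K\beta.$$
It follows that $\|F_i(y)\|\le KR+K\|y\|\le2K^3(1+R)$. Therefore $\|G(y)\|^2\le2\beta^2=q\delta^2$.

Since $\tau\le1$, the map $G$ inherits the Lipschitz and variance bounds of $F$. Proposition 1(a) supplies the remaining hypothesis of Lemma 2. So, except with conditional probability $1/(8N)$, the phase ends with $\|F_{\ge i}\|\le\|G\|/\tau\le\beta$. This is the starting condition of the next phase.

With probability at least $7/8$, the last phase therefore starts with $\|F\|^2\le\beta^2\le\delta^2/32$. By Proposition 1(b) and Lemma 2, it ends with $\|F\|\le\epsilon/K$, except with conditional probability $1/8$. Then (3) gives $\|y-y^*\|\le\epsilon$.

The lengths of the first $N$ phases are polynomial in the stated parameters and independent of $\epsilon$. The last phase has length at most
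$$
1+\frac{2\Lambda K}{\lambda^2\epsilon}+\frac{64\nu K}{\delta\epsilon}+\frac{32\nu K^2}{\epsilon^2}.
$$
To finish, use $1/(\delta\epsilon)\le\delta^{-2}+\epsilon^{-2}$ and $\Lambda/\lambda^2\le CK^6(K^2+M^2)$. ∎

## E Proof of Theorem 2

**An inexact extragradient step.** Let $h$ be $1$-Lipschitz and $\mu$-strongly monotone, with zero $x^*$. For $\bar x=x-\frac12h(x)$ and $x^+=x-\frac12h(\bar x)$,
$$
\begin{aligned}
\|x^+-x^*\|^2&=\|x-x^*\|^2-\langle h(\bar x),\bar x-x^*\rangle+\|x^+-\bar x\|^2-\|\bar x-x\|^2\\
&\le\|x-x^*\|^2-\mu\|\bar x-x^*\|^2-\tfrac34\|\bar x-x\|^2\\
&\le(1-\tfrac{3\mu}8)\|x-x^*\|^2 .
\end{aligned}
$$
If the two evaluations of $h$ have errors $e_1$ and $e_2$, then
$$
\|x^+-x^*\|\le(1-\tfrac\mu6)\|x-x^*\|+\tfrac14\|e_1\|+\tfrac12\|e_2\|. \tag{6}
$$

**The recursion.** Write $|Z|=(\mathbb E\|Z\|^2)^{1/2}$. We define a procedure $\mathrm{Solve}_i(r,r')$ that changes only $y_{\ge i}$. If $|y_{\ge i}-Y_i(y_{<i})|\le r$ on entry, it guarantees that this quantity is at most $r'$ on exit. $\mathrm{Solve}_{N+1}$ does nothing.

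Let $r_t=(1-\frac1{12\kappa_i})^tr$. The procedure runs extragradient steps $t=0,1,\dots$ on $h_i(y_{<i},\cdot)$, starting from the current $y_i$. During step $t$, it evaluates this map at a point $x$ as follows:

1. Set $y_i=x$.
2. Call $\mathrm{Solve}_{i+1}\big(2K^2r_t,\ r_t/(24K^2)\big)$.
3. Average $1+\lfloor(24K\sigma/r_t)^2\rfloor$ samples of $F_i$.

It stops at the first index $S$ with $r_S\le r'/(2K^2)$. It then performs items 1 and 2 once more, at $x_S$ with radius $r_S$.

**Correctness.** We use backward induction on $i$, and forward induction on $t$. The first inner call is valid, because its entry error is at most $r+K^2r$.

After a valid inner call, the evaluation error is at most $r_t/(12K)$ in $|\cdot|$. By (6), the bound $|x_t-x^*|\le r_t$ then implies $|x_{t+1}-x^*|\le r_{t+1}$. Moreover,
$$
|\bar x_t-x_t|\le\tfrac12\big(r_t+\tfrac{r_t}{12}\big)\le r_t,\qquad |x_{t+1}-\bar x_t|\le\tfrac12\big(r_t+\tfrac{r_t}6\big)\le r_t .
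$$
Since $Y_{i+1}$ is $K^2$-Lipschitz, the next inner call has entry error at most $K^2r_t+r_t/(24K^2)\le2K^2r_{t+1}$. So it is valid too. The exit error is at most $r_S+K^2r_S+r_S/(24K^2)\le r'$.

By Markov's inequality, $\mathrm{Solve}_1(R,\epsilon/2)$ started at $0$ succeeds with probability at least $3/4$.

**Cost.** The top call makes at most $C\kappa_1\log(R/\epsilon)$ inner calls and batches. Every call at a level $i\ge2$ has $r/r'=48K^4$, so it makes at most $C\kappa_i\log K$ of each. The total number of batches is therefore at most $C^NQ$.

Within top-level step $t$, there are at most $K^{CN}$ batches. The radii shrink by a factor of at most $64K^4$ per level, so each of these batches has size at most $1+K^{CN}\sigma^2/r_t^2$. At the top level, $\sum_{t\le S}r_t^{-2}\le12\kappa_1r_S^{-2}\le K^C/\epsilon^2$. Adding these contributions proves the theorem. ∎

## F Proof of Theorem 3

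### F.1 The system

Set $\Gamma=K/(8\kappa)\ge16$ and $\rho_i=1-2/\kappa_i\in[\frac12,1)$. Let
$$
n_1=\big\lfloor\tfrac{\kappa_1}2\log_{16}(R/\epsilon)\big\rfloor,\qquad n_i=\lfloor\kappa_i\log_{16}\Gamma\rfloor\quad(i\ge2).
$$
Since $R/\epsilon\ge512$, we have $n_i\ge\lfloor\kappa_i\rfloor$ for all $i$. By convexity, $4^{\rho-1}\le\rho$ on $[\frac12,1]$. Hence $\rho_1^{-n_1}\le\sqrt{R/\epsilon}$, and $\rho_i^{-n_i}\le\Gamma$ for $i\ge2$.

Take a tree whose root has depth $1$. Each vertex $v$ of depth $i<N$ has children $v1,\dots,vn_i$. When discussing a vertex of depth $i$, we write $\rho=\rho_i$ and $n=n_i$. Such a vertex owns scalar variables $x^v_0,\dots,x^v_n$, which belong to level $i$. Define
$$
\begin{aligned}
&\text{inputs:} && u^{\rm root}=R/\sqrt{\kappa_1}, && u^{vj}=\rho x^v_{j-1}-x^v_j,\\
&\text{link errors:} && e^v_0=x^v_0-u^v, && e^v_j=x^v_j-\rho x^v_{j-1}\quad(1\le j\le n),\\
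&\text{defects:} && \omega^v=\rho^{-n}x^v_n-u^v && (v\ne\text{root}).
\end{aligned}
$$
Nonexistent children have defect $0$. The system is $F=f/2$, where
$$
f^v_j=e^v_j-\omega^{vj}+\rho^{-1}\omega^{v(j+1)},\qquad 0\le j\le n .
$$
It is affine and couples only adjacent levels.

Multiply $f_j^v$ by $\rho^{n-j}$ and sum over $j$. The defects of the children cancel, and the link errors telescope to $x_n^v-\rho^nu^v$. Thus every non-root vertex satisfies
$$
\omega^v=\rho^{-n}\sum_{j=0}^n\rho^{n-j}f^v_j . \tag{7}
$$

### F.2 The assumptions hold

Let $S=I-\rho Z$, where $Z$ is the forward shift on $\mathbb R^{n+1}$, and let $\mathbf e_0$ be the first basis vector. Then $e^v=Sx^v-u^v\mathbf e_0$. With $k=\kappa/2$, we have
$$\|S\|\le2,\qquad\|S^{-1}\|\le k,\qquad\|S^{-1}\mathbf e_0\|\le\sqrt k.$$

**Assumption 1.** If $F_{>i}=0$, then (7) shows that all defects of depth $i+1$ vanish. So $h_i$ is the direct sum of the maps $x^v\mapsto\frac12(Sx^v-u^v\mathbf e_0)$. These are $1$-Lipschitz and strongly monotone with modulus $(1-\rho_i)/2=1/\kappa_i$.

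At their zero, $x^v_j=\rho^ju^v$ and every child has input $0$. Hence $Y_i$ vanishes at all depths greater than $i$. In particular, $\|y^*\|\le R$, and the last root coordinate of $y^*$ is
$$
\rho_1^{n_1}R/\sqrt{\kappa_1}\ge\sqrt{R\epsilon/\kappa_1}\ge2\epsilon. \tag{8}
$$

**Error bound.** Put $\tilde\omega^v_j=\rho^{-1}\omega^{v(j+1)}$. Then $f^v=e^v+S\tilde\omega^v$, and so
$$
x^v-u^vS^{-1}\mathbf e_0=S^{-1}f^v-\tilde\omega^v .
$$
Stack these vectors over all vertices of depth at least $i$, and let $\varphi=\|f_{\ge i}\|$. By (7), $\|\tilde\omega\|\le2\Gamma\sqrt k\,\varphi$. Consequently, $\|e\|\le(1+4\Gamma\sqrt k)\varphi$.

At depth $i$, the left-hand side above is the error relative to $Y_i$. At greater depths the error is $x^v$, and the inputs $u^v$ are, up to sign, distinct entries of $e$. Therefore
$$
\|y_{\ge i}-Y_i\|\le k\varphi+\|\tilde\omega\|+\sqrt k\,\|e\|\le8\Gamma k\varphi=K\|F_{\ge i}\| .
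$$

**Lipschitz constant.** The linear parts of the stacked maps $u$, $e$ and $\omega$ have norms at most $2$, $4$ and $\Gamma+2$, respectively. So $F$ has Lipschitz constant at most $\frac12(4+3(\Gamma+2))\le7\Gamma\le K$. The condition number of its matrix is at most $7\Gamma K$, which is $O(\kappa)$ when $\Gamma=16$.

### F.3 The system is a long chain

Order the variables in the subtree of $v$ recursively as
$$
x^v_0,\ \text{subtree } v1,\ x^v_1,\ \dots,\ \text{subtree } vn,\ x^v_n .
$$
There are $D>\prod_in_i$ variables in total, and the last one is the coordinate in (8).

For a non-leaf $v$ of depth $i$ and $j\ge1$, we have $e^v_j-\omega^{vj}=-\rho_{i+1}^{-n_{i+1}}x^{vj}_{n_{i+1}}$. So $x^v_{j-1}$ does not appear in $f^v_j$. Inspecting the remaining terms shows that each equation involves only its own variable, the preceding variable, and later variables. In this order,
$$
F(x)=Ax-b,\qquad A_{pq}=0\ \text{ for } q<p-1,\qquad b_p=0\ \text{ for } p>1 .
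$$

### F.4 Randomized algorithms

Let $m=8D^2$ and fix a unit vector $\mathbf a\in\mathbb R^m$. Draw independent Haar orthogonal $m\times m$ matrices $O_1,\dots,O_D$. Replace each scalar variable by a vector $\mathbf x_p\in\mathbb R^m$, and set
$$
\mathbf F_p(\mathbf x)=O_pw_p,\qquad w_p=\sum_qA_{pq}O_q^\top\mathbf x_q-b_p\mathbf a .
$$
Up to orthogonal maps within the levels, this is one copy of the scalar system and $m-1$ copies with $b=0$. So Assumptions 1 and 2 still hold, and the solution is $\mathbf x^*_p=x^*_pO_p\mathbf a$.

Fix an algorithm that makes $T<D$ calls, and fix its random seed. We reveal each $O_p$ gradually on a subspace $V_p$, initially $\{0\}$. Given what has been revealed, the $O_p$ remain independent and uniform among all orthogonal extensions. A query is processed in two steps.

1. For each $p$, reveal $O_p^\top\mathbf x_p$ and add it to $V_p$. The part of $\mathbf x_p$ orthogonal to $O_pV_p$, if nonzero, is mapped to a uniform direction in $V_p^\perp$. We generate this direction by projecting a fresh standard Gaussian vector $g$. The new $V_p$ then lies in $V_p+\mathrm{span}(g)$.
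2. Each $w_p$ is now determined. Reveal $O_pw_p$ and add $w_p$ to $V_p$.

Apply step 1 to the output $\hat{\mathbf x}$ as well. Draw all $D(T+1)$ Gaussian vectors in advance, and let $W$ be their span.

We claim that after $t$ calls, $V_p\subseteq W$ for all $p>t$. Step 1 preserves these inclusions. In step 2 of call $t+1$, each $w_p$ with $p>t+1$ is a combination of vectors from spaces $V_q$ with $q\ge p-1>t$. So it lies in $W$, which proves the claim.

It follows that $O_D^\top\hat{\mathbf x}_D\in W$. By (8), the error of the output is at least $2\epsilon\,\mathrm{dist}(\mathbf a,W)$. Rotation invariance gives $\mathbb E\|P_W\mathbf a\|^2\le D^2/m=1/8$, where $P_W$ is the projection onto $W$. So the error is at least $\sqrt2\,\epsilon$ with probability at least $3/4$.

Averaging over the seed, we find a fixed choice of the $O_p$ on which the algorithm fails with probability at least $3/4$. Hence $\mathsf T\ge D$.

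Finally, $K\ge64\kappa^2$ implies $\Gamma\ge\sqrt K$. Together with Theorem 2, this proves the last assertion. ∎

## G Proof of Theorem 4

### G.1 The system

Let $n=\lfloor N/3\rfloor$. We use $3n$ levels. Any remaining levels get uncoupled scalar equations $F_l=y_l$.

Index the levels lexicographically by $(i,s)$, with *tier* $i\le n$ and $s\in\{1,2,3\}$. Each variable $y_{i,s}$ lies in $\mathbb R^m$. In this section, a single subscript $i$ or $j$ collects the three levels of a tier.

The vertices of tier $i$ are the binary words $v$ of length $i-1$. Each vertex has three unit *codewords* $c_{v,1},c_{v,2},c_{v,3}\in\mathbb R^m$. For now, assume that all distinct codewords have inner product at most $1/8$.

Put $\gamma=2^{1/4}$ and $\theta_i=2\epsilon\gamma^{i-1}$. For $v$ in tier $i$, define the decoded amplitude
$$
z_{v,s}=\min\big\{\theta_i,\ (4\langle c_{v,s},y_{i,s}\rangle-3\|y_{i,s}\|)_+\big\}.
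$$
It has three properties.

- **(Z1)** In each level, at most one $z_{v,s}$ is positive. This is because a sum of two distinct codewords has norm at most $3/2$.
- **(Z2)** If $y_{i,s}=a\,c_{v,s}$ with $0\le a\le\theta_i$, then $z_{v,s}=a$ and the other amplitudes of that level vanish.
- **(Z3)** The map $y_{i,s}\mapsto(z_{v,s})_v$ is $7$-Lipschitz into $\ell_1$. Each coordinate is $7$-Lipschitz, and by (Z1), a segment joining two different supports contains a point where all coordinates vanish.

Next define $w_v=\min\{z_{v,1},(2z_{v,2}-z_{v,1})_+\}$, and
$$
\begin{aligned}
&\text{inputs:}&& a_\emptyset=\theta_1,\qquad a_{v0}=\gamma(z_{v,1}-2z_{v,2})_+,\qquad a_{v1}=\gamma(w_v-z_{v,3})_+,\\
&\text{defects:}&& \omega_v=(a_v-z_{v,3})_+ .
\end{aligned}
$$
Nonexistent children have defect $0$. The system is
$$
F_{i,s}(y)=y_{i,s}-\sum_{v\text{ in tier }i}r_{v,s}\,c_{v,s},
$$
with coefficients
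$$
r_{v,1}=a_v,\qquad r_{v,2}=z_{v,1}-\omega_{v0}/\gamma,\qquad r_{v,3}=w_v-\omega_{v1}/\gamma .
$$

A vertex can send a positive input only if $z_{v,1}>0$, and $a_{v0}>0$ forces $w_v=a_{v1}=0$. Also, $0\le r_{v,2},r_{v,3}\le z_{v,1}$. So each level has at most one nonzero coefficient, and that coefficient lies in $[0,\theta_i]$. Properties (Z2) and (Z3) now give
$$
|z_{v,s}-r_{v,s}|\le\eta_i:=7\|F_i(y)\|\qquad\text{for } v \text{ in tier } i. \tag{9}
$$

Each coefficient is a $C$-Lipschitz function of a bounded number of amplitudes, from its own or an adjacent tier. Each amplitude enters a bounded number of coefficients. By (Z3), $F$ is therefore $C$-Lipschitz.

### G.2 Defects are damped

Let $\Omega_i$ be the sum of the defects in tier $i$, with $\Omega_{n+1}=0$. We claim that
$$
\Omega_i\le\Omega_{i+1}/\gamma+4\eta_i . \tag{10}
$$
If no vertex of tier $i$ has positive input, then $\Omega_i=0$. Otherwise, let $v$ be the unique such vertex. We omit $v$ from the amplitudes and coefficients, and write $\eta=\eta_i$. By (9), $z_1\ge a_v-\eta$.

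*Case $z_1>2z_2$.* Since $\omega_{v0}\le a_{v0}$, we have $2z_2\le r_2\le z_2+\eta$. Hence $z_2\le\eta$ and $r_2\le2\eta$. Therefore
$$\omega_v\le a_v\le z_1+\eta=r_2+\omega_{v0}/\gamma+\eta\le\omega_{v0}/\gamma+3\eta .$$

*Case $z_1\le2z_2$.* Now $\omega_{v0}=0$ and $r_2=z_1$. Hence $z_2\ge z_1-\eta$ and $w_v\ge z_1-2\eta$. Therefore
$$z_3\ge w_v-\omega_{v1}/\gamma-\eta\ge a_v-\omega_{v1}/\gamma-4\eta .$$

This proves (10).

### G.3 The assumptions hold

**Assumption 1.** If the equations of all tiers beyond $i$ hold, then (10) gives $\Omega_{i+1}=0$. By backward induction, the reduced operators are
$$
h_{i,1}=y_{i,1}-\sum_va_vc_{v,1},\qquad h_{i,2}=y_{i,2}-\sum_vz_{v,1}c_{v,2},\qquad h_{i,3}=y_{i,3}-\sum_vw_vc_{v,3}.
$$
Each is its own variable minus a $C$-Lipschitz function of slower variables. So Assumption 1 holds, with condition number one at every level.

For a given value of the previous tier, the zero of $h_i$ is $\bar y_{i,s}=\sum_va_vc_{v,s}$. At $\bar y_i$, all inputs to the next tier vanish. Thus $y^*_{1,s}=2\epsilon\,c_{\emptyset,s}$, all other tiers of $y^*$ are zero, and $\|y^*\|\le R$.

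**Error bound.** Fix a level $l=(i,s)$ and an arbitrary $y$. For every level $(j,t)$, we have $\|h_{j,t}-F_{j,t}\|\le\Omega_{j+1}$. By (10),
$$\Omega_{j+1}\le4\sum_{k>j}\gamma^{-(k-j-1)}\eta_k.$$
For $j\ge i$, this sum involves only equations in $F_{\ge l}$. Young's convolution inequality therefore gives $\|h_{\ge l}\|\le C\|F_{\ge l}\|$.

It remains to bound the error by $C\|h_{\ge l}\|$. Tiers $i$ and $i+1$ contain at most six levels. On these, the bound follows by forward substitution in the triangular system $h$.

For $j\ge i+1$, forward substitution within tier $j$ gives $\|y_j-\bar y_j\|\le C\|h_j\|$. The inputs to tier $j+1$ vanish at $\bar y_j$, so their sum at $y$ is at most $C\|h_j\|$. Hence, for $j\ge i+2$,
$$
\|y_j\|\le C(\|h_j\|+\|h_{j-1}\|).
$$
The same inequality shows that $Y_l$ vanishes on these tiers. Summing the squares proves (3) with an absolute constant $K_0$.

### G.4 Exact calls

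Order the codewords in the subtree of $v$ recursively as
$$
c_{v,1},\ \text{subtree } v0,\ c_{v,2},\ \text{subtree } v1,\ c_{v,3}.
$$
Number them $c_1,\dots,c_D$, where $D=3(2^n-1)$ and $c_D=c_{\emptyset,3}$. For $p\ge2$,
$$
r_p=0\quad\text{whenever}\quad z_{p-1}=z_p=0. \tag{11}
$$
Indeed:

- $r_{v0,1}=0$ if $z_{v,1}=0$, and $r_{v1,1}=0$ if $z_{v,2}=0$.
- For a non-leaf $v$, $r_{v,2}=0$ if $z_{v0,3}=z_{v,2}=0$, and $r_{v,3}=0$ if $z_{v1,3}=z_{v,3}=0$.
- For a leaf $v$, $r_{v,2}=0$ if $z_{v,1}=0$, and $r_{v,3}=0$ if $z_{v,2}=0$.

Draw the codewords independently and uniformly from $\{\pm m^{-1/2}\}^m$. Let $F^{(t)}$ be $F$ with $z_q$ replaced by $0$ for all $q\ge t$. By (11), it depends only on $c_1,\dots,c_t$.

Run an algorithm that makes $T<D$ calls, answering call $t$ with $F^{(t)}$. Regard its output as query $T+1$. Query $t$ is then independent of every $c_q$ with $q\ge t$.

Let $\mathcal E$ be the event that both of the following hold:

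- All pairs of distinct codewords have inner product at most $1/8$.
- For all $q\ge t$, we have $\langle c_q,x\rangle\le\|x\|/2$, where $x$ is the block of query $t$ in the level of $c_q$.

Hoeffding's inequality gives $\mathbb P(\mathcal E^c)\le D^2(e^{-m/128}+e^{-m/8})$. This is at most $1/4$ for $m=Cn$, so the total dimension is $O(N^2)$.

On $\mathcal E$, the system is admissible, and $z_q=0$ at query $t$ for all $q\ge t$. The same is true on short coordinate segments through the query. For a nonzero block this follows by continuity, and for a zero block it follows from $4/\sqrt m<3$. So $F$ and $F^{(t)}$ have the same value and the same one-sided partial derivatives at query $t$. The simulated run is therefore the true run.

On $\mathcal E$, the output satisfies $\langle c_D,\hat y_{1,3}\rangle\le\|\hat y_{1,3}\|/2$. Hence $\|\hat y_{1,3}-2\epsilon c_D\|\ge\sqrt3\,\epsilon$. By averaging, there is an admissible system on which the algorithm fails with probability at least $3/4$. Thus $D\ge c\,2^{N/3}$ calls are necessary.

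### G.5 Noisy calls

For every $y$,
$$
\|y-F(y)\|^2\le3\sum_{i\le n}\theta_i^2\le B:=32\cdot2^{n/2}\epsilon^2 .
$$
Let $p=\min\{1,B/\sigma^2\}$. At each call, draw an independent $\xi\sim\mathrm{Bernoulli}(p)$ and return
$$
\widehat F(y)=y-\frac\xi p\big(y-F(y)\big).
$$
This oracle is unbiased, and its variance is at most $(1/p-1)B\le\sigma^2$. A call with $\xi=0$ carries no information about the system.

Suppose that an algorithm makes $T\le D/(4p)$ calls. Simulate it by drawing the $\xi$'s internally and making an exact call only when $\xi=1$. Abort if a $D$-th exact call is needed. By Markov's inequality, this happens with probability at most $1/4$.

By G.4, the simulation fails with probability at least $3/4$ on some admissible system. On that system, the original algorithm fails with probability at least $1/2$. Therefore
$$
\mathsf T\ge\frac D{4p}\ge\frac{2^{n/2}\sigma^2}{128\,\epsilon^2}.
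$$
Together with $\mathsf T\ge D$, this proves the theorem. ∎
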